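\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gh}{\mathfrak{h}}
\newcommand{\w}{\wedge}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Ex}[Th]{Example}
\numberwithin{equation}{section}

\title{Lefschetz contact forms on nilmanifolds\\[1ex]
\large Rigidity, rescaling, and the contact Benson--Gordon problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the compact nilmanifolds which carry a $1$-Lefschetz contact
form. Andrada and Garrone showed that only Heisenberg nilmanifolds carry an
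invariant one, and left open whether invariance is needed. We first prove
that their conclusion holds for all $K$-contact forms, invariant or not.
We then show that it fails in general: an odd-dimensional nilmanifold has a
$1$-Lefschetz contact form if and only if its first Betti number is even.
Finally, for every $s$, we construct $s$-Lefschetz contact forms on
nilmanifolds which are not Heisenberg nilmanifolds.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{nilmanifold} is a compact quotient $\Gamma\backslash N$ of a simply
connected nilpotent Lie group by a lattice. Benson and Gordon \cite{BG}
proved that a symplectic nilmanifold $(B^{2n},\omega)$ is a torus as soon as
multiplication by $[\omega]^{n-1}$ is an isomorphism
$H^1(B)\to H^{2n-1}(B)$. This is how they showed that K\"ahler nilmanifolds
are tori. Their theorem holds for all symplectic forms, since the hypothesis
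involves only the class $[\omega]$, and this class has an invariant
representative by a theorem of Nomizu \cite{No}.

In this article we study the corresponding problem in odd dimensions.
Cappelletti-Montano, De Nicola and Yudin \cite{CDY} introduced a Lefschetz
condition for a contact form $\eta$ on a closed manifold $M^{2n+1}$. In
degree $k\le n$ it requires that
\[ \beta\;\longmapsto\;\eta\w (d\eta)^{n-k}\w\beta , \]
applied to closed primitive forms, defines an isomorphism
$H^k(M)\to H^{2n+1-k}(M)$. If this holds for all $k\le s$, the form $\eta$
is called \emph{$s$-Lefschetz}. The main result of \cite{CDY} is that
Sasakian forms are $n$-Lefschetz. For $K$-contact forms, Lin \cite{Lin}
related the condition to the basic cohomology of the Reeb foliation.

The part of the torus is now played by the \emph{Heisenberg nilmanifolds},
for which $N$ is a Heisenberg group. These are the only Sasakian
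nilmanifolds, see \cite{CDMY} and \cite{Ka}. Andrada and Garrone
\cite[Theorem 1.2]{AG} recently obtained a contact version of the
Benson--Gordon theorem: a nilmanifold with an \emph{invariant}
$1$-Lefschetz contact form is a Heisenberg nilmanifold. Directly after this
statement they leave open the following question.
\begin{quote}
\emph{Is every nilmanifold with a $1$-Lefschetz contact form, invariant or
not, a Heisenberg nilmanifold?}
\end{quote}
Nomizu's theorem does not reduce it to the invariant case, because $\eta$
is not closed. We answer the question and find all nilmanifolds which occur.

\paragraph{Rigidity of $K$-contact forms}
If the Reeb flow preserves a Riemannian metric, the answer is affirmative.
This is Theorem \ref{thm:K}. Together with \cite{CDY} it contains the
classification of Sasakian nilmanifolds. It also contains the theorem of
Andrada and Garrone, since the Reeb flow of an invariant contact form on a
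nilmanifold is periodic.

\paragraph{Classification in degree one}
For general contact forms the answer is negative. The first Betti number
of a $1$-Lefschetz contact manifold is even, and our main result, Theorem
\ref{thm:main}, says that for nilmanifolds there is no other restriction:
\begin{quote}
\emph{A nilmanifold of dimension $2n+1\ge 3$ carries a $1$-Lefschetz contact
form if and only if its first Betti number is even.}
\end{quote}
This includes nilmanifolds without any invariant contact form. If an
invariant contact form does exist, it becomes $1$-Lefschetz after
multiplication by a suitable positive function. The first counterexamples
occur in dimension five, see Example \ref{ex:five}.

\paragraph{Higher degrees}
One might hope to recover rigidity by imposing the Lefschetz condition up to
some higher degree. No fixed degree suffices. By Theorem \ref{thm:higher},
the product of the standard Heisenberg nilmanifold of dimension $2s+1$ with
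a torus of dimension $2l\ge 2s$ has an $s$-Lefschetz contact form, but no
$(s+1)$-Lefschetz contact form. We do not decide whether the full
$n$-Lefschetz condition characterizes Heisenberg nilmanifolds in dimension
$2n+1$.

\paragraph{The method}
Multiplying a contact form by a function changes its Reeb field, and in
general primitive forms do not remain primitive. We single out functions
for which they do, namely products of bump functions on certain products of
punctured tori with a ball. Such a function adds a term of controlled sign
to the Lefschetz pairing, and this term dominates if the function is large.
The construction is elementary and is carried out in Section
\ref{sect:rescaling}. If there is no invariant contact form to start from,
we obtain an initial form from the $h$-principles of Gromov \cite{Gr} and
of Borman, Eliashberg and Murphy \cite{BEM}.

\subsection*{Notation and conventions}

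\paragraph{Forms.}
All objects are smooth, closed manifolds are connected, and (co)homology has
real coefficients. If $\omega$ is a symplectic form in dimension $2n$ and
$j\le n$, multiplication by $\omega^{n-j}$ is a pointwise isomorphism
\begin{equation}\label{eq:linear}
 \omega^{n-j}\w\;:\ \Lambda^j\longrightarrow\Lambda^{2n-j}.
\end{equation}

\paragraph{Contact forms.}
Let $\eta$ be a contact form on a closed manifold $M^{2n+1}$, oriented by
$\eta\w(d\eta)^n$. Its Reeb field $\xi$ is given by $\eta(\xi)=1$ and
$\iota_\xi d\eta=0$. A form $\beta$ is \emph{basic} if $\iota_\xi\beta=0$
and $\iota_\xi d\beta=0$. Basic forms of degree $2n+1$ vanish. We call a
form $\beta$ of degree $k\le n$ \emph{primitive} if
$(d\eta)^{n-k+1}\w\beta=0$. Following \cite{CDY,AG}, the \emph{Lefschetz
relation} $R_k\subset H^k(M)\times H^{2n+1-k}(M)$ is
\[
R_k=\bigl\{\,([\beta],[\eta\w(d\eta)^{n-k}\w\beta])\ \big|\
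d\beta=0,\ \iota_\xi\beta=0,\ \beta\text{ primitive}\,\bigr\},
\]
and $\eta$ is \emph{$s$-Lefschetz} if $R_k$ is the graph of an isomorphism
$H^k(M)\to H^{2n+1-k}(M)$ for $0\le k\le s$. For $k=0$ this always holds.
The form $\eta$ is \emph{$K$-contact} if $\xi$ is a Killing field for some
compatible metric.

\paragraph{Nilmanifolds.}
Let $M=\Gamma\backslash N$ and let $\gn$ be the Lie algebra of $N$. The
inclusion of the invariant forms $\Lambda\gn^*$ into the de Rham algebra
$\Omega(M)$ is a quasi-isomorphism \cite{No}. In particular
$b_1(M)=\dim\gn/[\gn,\gn]$. The lattice defines a rational structure on
$\gn$, for which the center and the terms of the descending central series
are rational. Every rational central line generates a free circle action on
$M$ whose quotient is a nilmanifold. See \cite[Chapter II]{Ra} for these
facts.

\section{Basic concepts}\label{sect:basic}
We rewrite the Lefschetz condition in terms of a bilinear form, and we
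introduce the contact forms which will later be rescaled.

\subsection{The Lefschetz pairing}
For closed primitive $k$-forms $\beta,\beta'$ put
\begin{equation}\label{eq:P}
 P^\eta_k(\beta,\beta')=\int_M\eta\w(d\eta)^{n-k}\w\beta\w\beta' .
\end{equation}

\begin{Lem}\label{lem:pairing}
Let $1\le k\le n$. Then:
\begin{enumerate}
\item Every primitive $k$-form $\beta$ satisfies $\iota_\xi\beta=0$. For
$k=1$ the converse holds as well.
\item $P^\eta_k(\beta,\beta')$ depends only on the classes $[\beta]$ and
$[\beta']$.
\item $R_k$ is the graph of an isomorphism if and only if every class in
$H^k(M)$ has a closed primitive representative and $P_k^\eta$ is
non-degenerate on $H^k(M)$.
\end{enumerate}
In particular, if $\eta$ is $1$-Lefschetz then $b_1(M)$ is even.
\end{Lem}

\begin{proof}
If $\beta$ is primitive, contraction with $\xi$ gives
$(d\eta)^{n-k+1}\w\iota_\xi\beta=0$. The $(k-1)$-form $\iota_\xi\beta$ is
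determined by its restriction to $\ker\eta$, so it vanishes by
\eqref{eq:linear}. If $\beta$ is a one-form with $\beta(\xi)=0$, then
$(d\eta)^n\w\beta$ has top degree and is annihilated by $\iota_\xi$, so it is
zero. This proves 1.

For closed primitive $\beta$ the form $\eta\w(d\eta)^{n-k}\w\beta$ is closed.
Therefore \eqref{eq:P} depends on $\beta'$ only through its class. As
$P^\eta_k$ is $(-1)^k$-symmetric, 2.\ follows.

By 1., the relation $R_k$ has domain $H^k(M)$ precisely if all classes have
closed primitive representatives. In that case, 2.\ and Poincar\'e duality
show that $R_k$ is the graph of the map
$H^k(M)\to H^k(M)^*\cong H^{2n+1-k}(M)$ defined by $P^\eta_k$. This gives 3.
The last assertion holds since $P_1^\eta$ is alternating.
\end{proof}

\subsection{Circle bundles}
Let $p:M\to B$ be a principal $\bR/\bZ$-bundle over a closed manifold of
dimension $2n$. Fix a connection form $\theta_0$, write $d\theta_0=p^*e_0$,
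and call $e=[e_0]\in H^2(B)$ the \emph{Euler class}. If multiplication by
$e$ is injective on $H^{k-1}(B)$, the Gysin sequence shows that $p^*$ induces
an isomorphism
\begin{equation}\label{eq:Gysin}
 H^k(B)\big/\,e\,H^{k-2}(B)\;\cong\;H^k(M).
\end{equation}

\begin{Def}\label{def:connection}
Let $\Delta\subset B$ be either empty or a closed coordinate ball, and put
$U=B\setminus\Delta$. A contact form $\eta$ on $M$ is a \emph{connection over
$U$} if its restriction to $p^{-1}(U)$ is a connection form.
\end{Def}

In this situation we have $\eta=\theta_0+p^*\lambda$ and $d\eta=p^*\omega$
over $U$, where $\lambda$ is a one-form on $U$ and
\begin{equation}\label{eq:omega}
 \omega=e_0+d\lambda
\end{equation}
is symplectic. To produce such forms we use two known theorems.

\begin{itemize}
\item[(G1)] (Gromov, see \cite[\S10.2]{EM}.) On a connected non-compact
manifold, every non-degenerate two-form is homotopic through non-degenerate
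two-forms to a symplectic form in any prescribed cohomology class.
\item[(BEM)] (\cite[Theorem 1.1]{BEM}.) An almost contact structure which
is a contact structure near a closed set $A$ is homotopic, relative to $A$,
to a contact structure.
\end{itemize}
Here a cooriented almost contact structure is given by a one-form $\theta$
and a two-form $\tau$ such that $\theta\w\tau^n$ has no zeros.

\begin{Prop}\label{prop:initial}
Suppose that $B$ has a non-degenerate two-form $\sigma$, and let $\Delta$
be a closed coordinate ball. Then $M$ has a contact form which is a
connection over $U=B\setminus\Delta$, and whose symplectic form $\omega$ is
homotopic to $\sigma|_U$ through non-degenerate forms.
\end{Prop}

\begin{proof}
Let $o$ be the center of $\Delta$. By (G1) there is a path $\sigma_t$ of
non-degenerate two-forms on $B\setminus\{o\}$ from $\sigma_0=\sigma$ to a
symplectic form $\sigma_1=e_0+d\lambda$. Each pair
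$(\theta_0+t\,p^*\lambda,\ p^*\sigma_t)$ is an almost contact structure over
$B\setminus\{o\}$. This is a pointwise condition, so we may substitute for
$t$ a function $B\to[0,1]$ which is $0$ near $o$ and $1$ near $\overline U$.
The result is an almost contact structure on all of $M$. Near
$A=p^{-1}(\overline U)$ it is given by the contact form
$\theta=\theta_0+p^*\lambda$. By (BEM) there is a cooriented contact
structure on $M$ which is defined by $\theta$ along $A$. Any positive
defining form is a positive multiple of $\theta$ along $A$, and can be
rescaled to agree with $\theta$ there.
\end{proof}

\section{Rigidity of $K$-contact nilmanifolds}\label{sect:K}
If the Reeb flow is isometric, the Lefschetz pairing can be computed on the
Lie algebra even though the contact form is not invariant. Once this is
established, the argument of Benson and Gordon \cite{BG} applies, as it does
in the invariant case \cite{AG}.

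\begin{Th}\label{thm:K}
Let $\eta$ be a $1$-Lefschetz contact form on a nilmanifold
$M=\Gamma\backslash N$. If the Reeb flow preserves a Riemannian metric, in
particular if $\eta$ is $K$-contact, then $N$ is a Heisenberg group.
\end{Th}

\begin{proof}
The closure of the Reeb flow in the isometry group is a torus $T$. The
inclusion $\Omega(M)^T\subset\Omega(M)$ is a quasi-isomorphism, and
$d\iota_\xi+\iota_\xi d=0$ on $\Omega(M)^T$. The subspaces
\[ V_0=0,\qquad V_j=\{x\in\gn^*\mid dx\in\Lambda^2V_{j-1}\} \]
exhaust $\gn^*$, so $\Lambda\gn^*$ is a Sullivan algebra. Morphisms from
such an algebra lift up to homotopy along quasi-isomorphisms
\cite[Proposition 12.9]{FHT}. We thus obtain a quasi-isomorphism of
differential graded algebras
\[ \rho:\Lambda\gn^*\longrightarrow\Omega(M)^T . \]

We claim that there is a central element $z\in\gn$ with
$\iota_\xi\circ\rho=\rho\circ\iota_z$. We construct $z$ as a linear form on
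$V_j$ by induction, subject to the conditions that $\iota_\xi\rho(x)$ is
the constant $z(x)$ and that $\iota_z dx=0$. Assume this is done on
$V_{j-1}$. Then $\iota_\xi\rho=\rho\iota_z$ and $d\iota_z+\iota_zd=0$ on
$\Lambda V_{j-1}$. For $x\in V_j$, the one-form $y=\iota_zdx$ is therefore
closed, and
\[ \rho(y)=\iota_\xi d\rho(x)=-d\,\iota_\xi\rho(x) \]
is exact. As $\rho$ is injective on cohomology and $\Lambda\gn^*$ has no
non-zero exact one-forms, $y=0$. Hence $\iota_\xi\rho(x)$ is a constant,
which we call $z(x)$. In the end $\iota_zdx=0$ for all $x\in\gn^*$, which
means that $z$ is central. This proves the claim.

We have $z\neq0$. Otherwise the image of $\rho$ would consist of basic forms
and would miss $H^{2n+1}(M)$. Choose $\eta_0\in\gn^*$ with $\eta_0(z)=1$.
Then $\omega_0=d\eta_0$ is a closed two-form on $\gh=\gn/\bR z$, and
$\kappa=\eta-\rho(\eta_0)$ is basic. Put $\eta_t=\rho(\eta_0)+t\kappa$. For
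every closed basic form $\tau$ of degree $2n-2m$, Stokes' theorem gives
\[
 \frac{d}{dt}\int_M\eta_t\w(d\eta_t)^m\w\tau
 =(m+1)\int_M\kappa\w(d\eta_t)^m\w\tau=0,
\]
because the last integrand is basic. Consequently
\begin{equation}\label{eq:compare}
 \int_M\eta\w(d\eta)^m\w\tau=\int_M\rho(\eta_0\w\omega_0^m)\w\tau .
\end{equation}
The case $\tau=1$ shows that $\omega_0$ is non-degenerate on $\gh$.

Let $b\in\gn^*$ be closed. Since $\eta$ is $1$-Lefschetz,
$\rho(b)=\beta+dh$ with $\beta(\xi)=0$. The constant $b(z)=\xi h$ vanishes at
a maximum of $h$. Thus $b\in\gh^*$, and $\rho(b)$ is basic and primitive. By
\eqref{eq:compare}, all closed $b,b'\in\gn^*$ satisfy
\[ P_1^\eta(\rho(b),\rho(b'))=\int_M\rho(\eta_0\w\omega_0^{n-1}\w b\w b'). \]

Suppose that $\gh$ is not abelian. Then $[\gh,\gh]$ contains a central
element $H\ne0$ of $\gh$, and $b=\iota_H\omega_0$ is closed and non-zero.
Every closed $b'$ vanishes on $H$, whence
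\[ 0=\iota_H(\omega_0^n\w b')=n\,\omega_0^{n-1}\w b\w b' \]
in $\Lambda\gh^*$. So the non-zero class $[\rho(b)]$ lies in the kernel of
$P_1^\eta$, contradicting Lemma \ref{lem:pairing}. Therefore $\gn$ is the
central extension of an abelian Lie algebra by a non-degenerate two-form,
that is, a Heisenberg algebra.
\end{proof}

\section{Rescaling of contact forms}\label{sect:rescaling}
Throughout this section $p:M\to B$ is a circle bundle, $\eta$ is a contact
form which is a connection over $U=B\setminus\Delta$, and $\omega$ is the
symplectic form \eqref{eq:omega}. Functions on $B$ are also regarded as
functions on $M$. Our goal is Proposition \ref{prop:criterion}, which gives
cohomological conditions for a multiple of $\eta$ to be $s$-Lefschetz.

\subsection{Functions which preserve primitivity}

\begin{Lem}\label{lem:rescale}
Let $f$ be a positive function on $B$, and let $\alpha$ be a closed $k$-form
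with compact support in $U$ such that
\begin{equation}\label{eq:two}
 \omega^{n-k+1}\w\alpha=0,\qquad df\w\omega^{n-k}\w\alpha=0 .
\end{equation}
Then $p^*\alpha$ is primitive for the contact form $f\eta$. If $\alpha'$ is
another such form, then
\begin{equation}\label{eq:Pf}
 P_k^{f\eta}(p^*\alpha,p^*\alpha')
 =\int_U f^{\,n-k+1}\,\omega^{n-k}\w\alpha\w\alpha' .
\end{equation}
\end{Lem}

\begin{proof}
Over $U$ we have
\[ \bigl(d(f\eta)\bigr)^m=f^m\,p^*\omega^m
 +m f^{m-1}\,df\w\eta\w p^*\omega^{m-1}. \]
For $m=n-k+1$ this gives the first assertion. For $m=n-k$ it gives
$f\eta\w(d(f\eta))^{n-k}=f^{n-k+1}\,\eta\w p^*\omega^{n-k}$, and
\eqref{eq:Pf} follows by integration over the fibers.
\end{proof}

\subsection{Blocks}
By a \emph{handle} we mean a surface $\Sigma$ diffeomorphic to a
once-punctured torus, together with an area form and two simple loops $a,b$
which meet in a single point, transversally and positively. The basis of
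$H^1(\Sigma)$ dual to $a,b$ can be represented by compactly supported closed
one-forms $x,y$, because closed one-forms on the torus are exact near the
puncture. They satisfy $\int_\Sigma x\w y=1$.

\begin{Def}
Let $1\le s<n$. An \emph{$s$-block} in $(U,\omega)$ is an open subset
$Q\subset U$ with a symplectomorphism
\[ (Q,\omega)\;\cong\;(\Sigma_1\times\dots\times\Sigma_s\times D,\
 \omega_1+\dots+\omega_s+\omega_D), \]
where the $(\Sigma_i,\omega_i,a_i,b_i)$ are handles and $(D,\omega_D)$ is an
open ball in the standard $\bR^{2n-2s}$.
\end{Def}

Choose forms $x_i,y_i$ on $\Sigma_i$ as above. A \emph{monomial} on $Q$ is a
product
\[ \mu=z_{i_1}\w\dots\w z_{i_k},\qquad i_1<\dots<i_k,\quad z_i\in\{x_i,y_i\},\]
and a linear combination of monomials with constant coefficients will be
called a \emph{standard form}. By the K\"unneth formula, each class in
$H^*(Q)$ contains exactly one standard form. We identify the two. Let $J$
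be the automorphism of the algebra $H^*(Q)$ with $Jx_i=y_i$ and $Jy_i=-x_i$.

Next choose compactly supported functions $\chi_i\ge0$ on $\Sigma_i$ which
are equal to $1$ near $\supp x_i\cup\supp y_i$, and a compactly supported
function $g\ge0$ on $D$ which is not identically zero. Put
\[ u_Q=\chi_1\cdots\chi_s\,g . \]

\begin{Lem}\label{lem:block}
Every standard form $\alpha$ of degree $k$, $1\le k\le s$, satisfies:
\begin{enumerate}
\item $\omega^{n-k+1}\w\alpha=0$ and $du_Q\w\omega^{n-k}\w\alpha=0$.
\item If $\alpha\ne0$, then
$\ (-1)^{k(k-1)/2}\int_Q u_Q^{\,n-k+1}\,\omega^{n-k}\w\alpha\w J\alpha>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\mu$ be a monomial with index set $I$. Since $\omega_i\w\mu=0$ for
$i\in I$, we have $\omega^{n-k+1}\w\mu=0$ and
\begin{equation}\label{eq:mono}
 \omega^{n-k}\w\mu=\frac{(n-k)!}{(n-s)!}\,
 \Bigl(\bigwedge_{j\notin I}\omega_j\Bigr)\w\omega_D^{\,n-s}\w\mu .
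\end{equation}
The product of \eqref{eq:mono} with $dg$, or with $d\chi_j$ for $j\notin I$,
is zero for reasons of degree. Its product with $d\chi_i$ for $i\in I$ is
zero because $d\chi_i$ vanishes on $\supp z_i$. This proves 1.

Let $\mu'$ be another monomial of degree $k$. The product of
\eqref{eq:mono} with $J\mu'$ vanishes unless $\mu'$ has the same index set.
It then vanishes unless $\mu'=\mu$, since $x_i\w Jy_i=y_i\w Jx_i=0$. Finally
\[ \mu\w J\mu=(-1)^{k(k-1)/2}\bigwedge_{i\in I}(x_i\w y_i). \]
The quadratic form in 2.\ is therefore diagonal in the basis of monomials.
With $m=n-k+1$, its value at $\mu$ is a positive multiple of
\[ \prod_{i\in I}\int_{\Sigma_i}x_i\w y_i\;\cdot\;
 \prod_{j\notin I}\int_{\Sigma_j}\chi_j^m\,\omega_j\;\cdot\;
 \int_D g^m\,\omega_D^{\,n-s}\;>\;0. \qedhere \]
\end{proof}

\subsection{A criterion for the Lefschetz property}

\begin{Prop}\label{prop:criterion}
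Let $Q_1,\dots,Q_r$ be pairwise disjoint $s$-blocks in $(U,\omega)$. Assume
that, for $1\le k\le s$,
\begin{enumerate}
\item[(a)] multiplication by $e$ is injective on $H^{k-1}(B)$,
\item[(b)] $e^{n-k+1}H^k(B)=0$,
\item[(c)] the restriction map $H^k(B)\to\bigoplus_\nu H^k(Q_\nu)$ has kernel
$e\,H^{k-2}(B)$, and its image $W_k$ is invariant under $J$.
\end{enumerate}
Put $u=\sum_\nu u_{Q_\nu}$. Then $(1+tu)\,\eta$ is $s$-Lefschetz for all
sufficiently large $t$.
\end{Prop}

\begin{proof}
Fix $k$. We first show that every class $c\in H^k(B)$ has a representative
$\alpha$ with the following properties:
\begin{itemize}
\item[($*$)] $\alpha$ vanishes near $\Delta$, agrees near each
$\supp u_{Q_\nu}$ with the standard form of $c|_{Q_\nu}$, and satisfies
$\omega^{n-k+1}\w\alpha=0$ on $U$.
\end{itemize}
This is a relative version of the usual construction of primitive
representatives on a symplectic manifold, compare \cite{Yan}.

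Shrinking the factors of $Q_\nu$, we find a relatively compact block
$Q_\nu'\subset Q_\nu$ containing $\supp u_{Q_\nu}$. Let $\Delta'$ be an open
ball slightly larger than $\Delta$, or the empty set if $\Delta$ is empty,
whose closure misses the closures of the $Q'_\nu$. Any representative of
$c$ is exact near $\overline{\Delta'}$, and on $Q_\nu$ it differs from a
standard form by an exact form. Cutting off the primitives, we obtain a
representative $\alpha_0$ which vanishes on $\Delta'$ and is standard on
each $Q'_\nu$.

The closed form $\omega^{n-k+1}\w\alpha_0$ extends by zero to $B$. By
\eqref{eq:omega}, and since $\alpha_0$ has compact support in $U$, its class
is $e^{n-k+1}c$. So (b) yields a $(2n-k+1)$-form $\gamma$ on $B$ with
\[ d\gamma=\omega^{n-k+1}\w\alpha_0 . \]
By Lemma \ref{lem:block}, $\gamma$ is closed on
$\Delta'\cup\bigcup_\nu Q'_\nu$. This set has no cohomology in degrees above
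$s$, and $2n-k+1>s$. After subtracting an exact form we may thus assume
that $\gamma$ vanishes near $\Delta\cup\supp u$. By \eqref{eq:linear} we
have $\gamma=\omega^{n-k+1}\w\sigma$ for a unique $(k-1)$-form $\sigma$ on
$U$, which also vanishes near $\Delta\cup\supp u$. The form
$\alpha=\alpha_0-d\sigma$ satisfies ($*$).

By (a), (c) and \eqref{eq:Gysin}, both $H^k(M)$ and $W_k$ are identified with
$H^k(B)/eH^{k-2}(B)$. Represent a basis of this space by forms
$\alpha_1,\dots,\alpha_d$ with property ($*$). By Lemma \ref{lem:block}, they
satisfy \eqref{eq:two} for $f=1+tu$ and every $t\ge0$. Lemma
\ref{lem:rescale} now shows that every class in $H^k(M)$ has a closed
representative which is primitive for $(1+tu)\eta$, and that the Lefschetz
pairing has the matrix
\[ \Bigl(\int_U(1+tu)^{n-k+1}\,\omega^{n-k}\w\alpha_i\w\alpha_j\Bigr)_{i,j}. \]
This is a polynomial in $t$. The coefficient of $t^{n-k+1}$ is the matrix of
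the bilinear form
\[ \Phi(\alpha,\alpha')=\sum_\nu\int_{Q_\nu}u_{Q_\nu}^{\,n-k+1}\,
 \omega^{n-k}\w\alpha\w\alpha' \]
on $W_k$, evaluated on standard forms. For $0\ne\alpha\in W_k$ we have
$J\alpha\in W_k$ by (c), and $\Phi(\alpha,J\alpha)\neq0$ by Lemma
\ref{lem:block}. Hence $\Phi$ is non-degenerate, and so is the Lefschetz
pairing for large $t$. We conclude by Lemma \ref{lem:pairing}.
\end{proof}

\section{Nilmanifolds with a $1$-Lefschetz contact form}\label{sect:one}
In degree one the blocks required by Proposition \ref{prop:criterion} can be
built by hand.

\begin{Lem}\label{lem:oneblocks}
Let $(U,\omega)$ be a connected symplectic manifold of dimension at least
four, and let $A_1,B_1,\dots,A_r,B_r\in H_1(U;\bZ)$. Then there are pairwise
disjoint $1$-blocks $Q_1,\dots,Q_r$ such that the two loops of $Q_\nu$
represent $A_\nu$ and $B_\nu$.
\end{Lem}

\begin{proof}
Choose distinct points $o_\nu$, and a small symplectic coordinate disk
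through $o_\nu$ in a Darboux chart. Represent $A_\nu$ and $B_\nu$ by loops
$a_\nu$ and $b_\nu$ which pass through $o_\nu$ along the first and the second
axis of this disk. By general position we may assume that all loops are
embedded, and that the points $o_\nu$ are their only intersections.

Along each loop $c$ choose a vector field $v$ with $\omega(\dot c,v)>0$ which
is tangent to the disk near $o_\nu$. This is possible because the inequality
is a convex condition. Thicken $c$ in the direction of $v$ to a thin annulus,
which near $o_\nu$ lies in the disk. The union of the two annuli through
$o_\nu$ is a surface on which $\omega$ is an area form. It is a handle with
loops $a_\nu,b_\nu$. Its symplectic normal bundle is trivial, since the
surface retracts to a graph and the symplectic group is connected. After
shrinking the handles, the symplectic neighborhood theorem
\cite[Chapter 3]{MS} provides the blocks.
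\end{proof}

\begin{Th}[Classification]\label{thm:main}
Let $M$ be a nilmanifold of dimension $2n+1\ge3$.
\begin{enumerate}
\item $M$ carries a $1$-Lefschetz contact form if and only if $b_1(M)$ is
even.
\item If $b_1(M)$ is even and $\eta$ is an invariant contact form on $M$,
then $f\eta$ is $1$-Lefschetz for some positive function $f$.
\end{enumerate}
\end{Th}

\begin{proof}
The condition in 1.\ is necessary by Lemma \ref{lem:pairing}. Assume that
$b_1(M)=2r$. Then $\gn$ is not abelian. If $n=1$, it is the Heisenberg
algebra. For any invariant contact form $\eta$, a basis $x,y$ of the closed
invariant one-forms is primitive, and $\eta\w x\w y$ is a volume form. So
$\eta$ itself is $1$-Lefschetz.

Let $n\ge2$. A rational line in the last non-zero term of the descending
central series of $\gn$ defines a circle bundle $p:M\to B$ over a
nilmanifold. The line is contained in $[\gn,\gn]$, so $b_1(B)=b_1(M)$, and
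the Gysin sequence shows that $e\neq0$. The manifold $B$ is parallelizable
of even dimension and thus has a non-degenerate two-form. Proposition
\ref{prop:initial} provides a contact form $\eta$ which is a connection over
the complement $U$ of a ball.

In the situation of 2.\ we use the given form instead. The center of $\gn$
lies in the kernel of $d\eta$, so it is the line spanned by the Reeb field,
and this is the line chosen above. With the appropriate orientation of the
fibers, a positive constant multiple of $\eta$ is a connection over $U=B$.

In both cases $H_1(U;\bZ)\to H_1(B;\bZ)$ is onto. By Lemma
\ref{lem:oneblocks} there are disjoint $1$-blocks $Q_1,\dots,Q_r$ whose $2r$
loops form a basis of $H_1(B)$. We apply Proposition \ref{prop:criterion}
with $s=1$. Condition (a) says that $e\ne0$, and (b) holds because
$H^{2n+1}(B)=0$. The map in (c) is an isomorphism by the choice of the
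loops. Hence a positive multiple of $\eta$ is $1$-Lefschetz.
\end{proof}

\begin{Ex}[five-dimensional, filiform]\label{ex:five}
Let $\gn^*$ have the basis $e^1,\dots,e^5$ with
\[ de^1=de^2=0,\quad de^3=e^1\w e^2,\quad de^4=e^1\w e^3,\quad
 de^5=e^1\w e^4+e^2\w e^3 . \]
The structure constants are rational, so $N$ has a lattice $\Gamma$. The
nilmanifold $M=\Gamma\backslash N$ has nilpotency class four and $b_1(M)=2$,
and $e^5$ is an invariant contact form. By Theorem \ref{thm:K}, no
$K$-contact form on $M$ is $1$-Lefschetz. By Theorem \ref{thm:main}, some
multiple $(1+tu)\,e^5$ is $1$-Lefschetz. Here $u$ is supported over a single
block, and no $h$-principle is involved.
\end{Ex}

\section{Counterexamples in higher degrees}\label{sect:higher}
Let $l\ge s\ge1$ and $n=s+l$. Consider the torus $B=\bC^n/L$, where
$L=\bZ[\sqrt{-1}\,]^n$, and write $\bC^n=\bC^s\oplus\bC^l$. We use real
coordinates $X_j,Y_j$ on $\bC^s$ and $w_1,\dots,w_{2l}$ on $\bC^l$, and we
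denote multiplication by $\sqrt{-1}$ by $I$. Identify $H^k(B)$ with the space
$\Lambda^k$ of constant real $k$-forms. Let $M_{s,l}\to B$ be the circle
bundle with Euler class
\[ e=dX_1\w dY_1+\dots+dX_s\w dY_s . \]
Thus $M_{s,l}$ is the product of the standard Heisenberg nilmanifold of
dimension $2s+1$ with $T^{2l}$. The center of its fundamental group has rank
$2l+1$, so it is not a Heisenberg nilmanifold.

\subsection{Orthogonal tuples and their blocks}
We call a tuple $(v_1,\dots,v_s)\in L^s$ \emph{orthogonal} if
\[ e(v_i,v_j)=e(v_i,Iv_j)=0\qquad\text{for all } i\ne j . \]
Zero vectors are allowed.

\begin{Lem}\label{lem:kernel}
Let $k\le s$. If $c\in\Lambda^k$ satisfies $c(v_1,\dots,v_k)=0$ for all
orthogonal tuples, then $c\in e\w\Lambda^{k-2}$.
\end{Lem}

\begin{proof}
Write $c=\sum_K c_K\w dw_K$, where $c_K$ is a form of degree $j=k-|K|$ on
$\bC^s$. Every rational $e$-isotropic $j$-plane in $\bC^s$ has an integral
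basis which is orthogonal for the Euclidean product $e(\cdot,I\,\cdot)$.
Appending the coordinate vectors of $\bC^l$ indexed by $K$, and then zeros,
gives an orthogonal tuple. Hence $c_K$ vanishes on all these planes.

The $j$-vectors of these planes span a non-zero real subspace of the kernel
of contraction with $e$. The subspace is invariant under
$\mathrm{Sp}(2s,\bQ)$ and, by density, under $\mathrm{Sp}(2s,\bR)$. For
$j\le s$ the kernel of the contraction is an irreducible representation
\cite[Theorem 17.5]{FH}. So $c_K$ annihilates the whole kernel, which means
that it is divisible by $e$.
\end{proof}

To realize orthogonal tuples by blocks we need Gromov's theorem on
isosymplectic embeddings \cite[\S3.4.2]{Gr}, \cite[Theorem 12.1.1]{EM}, in
the following form.
\begin{itemize}
\item[(G2)] Let $(V,\omega_V)$ be an open symplectic manifold with compact
core $V_0$, and let $\varphi:V\to(U,\omega)$ be an embedding of codimension
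at least four with $\varphi^*[\omega]=[\omega_V]$. Suppose that $d\varphi$ is
homotopic, through bundle monomorphisms over $\varphi$, to one which pulls
$\omega$ back to $\omega_V$. Then $\varphi$ is isotopic to an embedding which
pulls $\omega$ back to $\omega_V$ near $V_0$.
\end{itemize}

Apply Proposition \ref{prop:initial} to $M_{s,l}\to B$ and a constant
non-degenerate form $\sigma$. We obtain a contact form $\eta$ and a
symplectic manifold $(U,\omega)$ whose tangent bundle is trivial as a
symplectic vector bundle.

\begin{Lem}\label{lem:sblocks}
Let $s\ge2$, and let finitely many orthogonal tuples be given. Then there
are pairwise disjoint $s$-blocks in $(U,\omega)$, one for each tuple
$(v_1,\dots,v_s)$, whose loops $a_i,b_i$ represent
$v_i,Iv_i\in L=H_1(B;\bZ)$. The class $e$ restricts to zero on each block.
\end{Lem}

\begin{proof}
Let $(V,\omega_V)$ be a disjoint union of products of $s$ handles, one for
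each tuple. The products of the graphs $a_i\cup b_i$ form a core $V_0$ of
dimension $s$. Since $B$ is a torus, there is a map $\varphi:V\to B$ which
sends the loops to the prescribed classes. We have $\dim V=2s\le n$. By
general position we may therefore assume that $\varphi$ is an immersion into
$U$ which is injective on $V_0$. After shrinking the handles it is an
embedding.

The space $H_2(V)$ is spanned by products of two loops from different
handles. The class $\varphi^*e$ vanishes on these tori, because the tuples
are orthogonal and $I^*e=e$. As $\omega_V$ is exact, we get
$\varphi^*[\omega]=\varphi^*e=0=[\omega_V]$.

Both $TV$ and $TU$ are trivial symplectic vector bundles. So there is a
monomorphism over $\varphi$ which preserves the symplectic forms. It is
homotopic to $d\varphi$, since the space of injective linear maps
$\bR^{2s}\to\bR^{2n}$ is $(2l-1)$-connected and $2l-1\ge s=\dim V_0$. The
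codimension is $2l\ge4$. By (G2), after shrinking the handles once more, we
may assume that $\varphi^*\omega=\omega_V$.

The symplectic normal bundle of $V$ corresponds to a stably trivial complex
vector bundle of rank $l$ over a complex of dimension $s\le 2l$, and is
therefore trivial. The symplectic neighborhood theorem now gives the blocks.
\end{proof}

\subsection{The Lefschetz property of $M_{s,l}$}

\begin{Th}\label{thm:higher}
For $l\ge s\ge1$ the nilmanifold $M_{s,l}$ carries an $s$-Lefschetz contact
form. It carries no $(s+1)$-Lefschetz contact form.
\end{Th}

\begin{proof}
Since $b_1(M_{s,l})=2n$, existence for $s=1$ is contained in Theorem
\ref{thm:main}. Let $s\ge2$. The spaces $\Lambda^k$ are finite-dimensional,
so the conclusion of Lemma \ref{lem:kernel} already holds, for all $k\le s$,
if $c$ is tested on a suitable finite set of orthogonal tuples. Let
$Q_1,\dots,Q_r$ be the blocks which Lemma \ref{lem:sblocks} attaches to this
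set. We verify the hypotheses of Proposition \ref{prop:criterion} for
$1\le k\le s$.

By \eqref{eq:linear}, multiplication by $e$ is injective on forms of degree
less than $s$ on $\bC^s$. Hence it is injective on $\Lambda^{k-1}$, which is
(a). We have $n-k+1\ge l+1>s$, so $e^{n-k+1}=0$, which gives (b).

The kernel of the restriction map in (c) contains $e\w\Lambda^{k-2}$ by Lemma
\ref{lem:sblocks}. Conversely, a class $c$ in the kernel has integral
$c(v_1,\dots,v_k)=0$ over the torus $a_1\times\dots\times a_k$ of each block.
So it lies in $e\w\Lambda^{k-2}$ by the choice of the tuples. On the block of
$(v_1,\dots,v_s)$, a class $c\in\Lambda^1$ and its pull-back $I^*c$ restrict
to
\[ \sum_i\bigl(c(v_i)\,x_i+c(Iv_i)\,y_i\bigr)\qquad\text{and}\qquad
 \sum_i\bigl(c(Iv_i)\,x_i-c(v_i)\,y_i\bigr). \]
Restriction thus intertwines $I^*$ with $J^{-1}$ in degree one, and by
multiplicativity in all degrees. Its image is therefore invariant under $J$.
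This completes the proof of (c), and $(1+tu)\eta$ is $s$-Lefschetz for
large $t$.

For the second assertion let $\theta$ be a connection form whose curvature
is the constant form $e$. The form $\theta\w dX_1\w\dots\w dX_s$ is closed
and has degree $s+1$. Its product with the closed one-forms
$dY_1,\dots,dY_s,dw_1,\dots,dw_{2l}$ is a volume form. For an
$(s+1)$-Lefschetz contact form, the classes of all these factors would have
basic representatives. Their product would be a basic form of top degree,
hence zero. This is a contradiction.
\end{proof}

\end{document}
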